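\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Scattering on $\R^m\times\T$: a short proof]{A short proof of scattering for the defocusing energy-critical Schr\"odinger equation on $\R^m\times\T$ ($m=2,3$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z. Zhao's theorem that the defocusing cubic NLS on $\R^3\times\T$ and the defocusing quintic NLS on $\R^2\times\T$ scatter for all data in $H^1$. A dispersive estimate applied to the nonlinearity shows that a solution has no incoming waves at high frequency. Concentration at unbounded frequencies would therefore produce a nonzero Euclidean solution with zero scattering data, which is impossible. The Morawetz estimate disposes of the bounded frequencies. No profile decomposition, stability theory or induction on energy is used.
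\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u):=|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\R^m\times\T),
\end{equation}
where $\T=\R/2\pi\Z$, in the two energy-critical cases $(m,p)=(3,3)$ and $(m,p)=(2,5)$.

On $\R^3$ and $\R^4$, scattering for the defocusing energy-critical equation is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} and to Ryckman and Visan \cite{RV}. Ionescu and Pausader \cite{IP1,IP2} used these theorems to prove global well-posedness on $\T^3$ and $\R\times\T^3$. Hani and Pausader \cite{HP} adapted that method to scattering on $\R\times\T^2$. On $\R^m\times\T$, Tzvetkov and Visciglia \cite{TV2} proved scattering for powers strictly between the mass-critical and energy-critical ones. The following two theorems were proved by Zhao \cite{Zhao}. The space $X^1_c$ is recalled in Section 2.

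\begin{theorem}\label{cubic}
Let $(m,p)=(3,3)$. For every $u_0\in H^1(\R^3\times\T)$, problem \eqref{nls} has a unique global solution $u\in X^1_c(\R)$, and there are $v^{\pm\infty}\in H^1(\R^3\times\T)$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}v^{\pm\infty}\|_{H^1}=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{quintic}
Let $(m,p)=(2,5)$. For every $u_0\in H^1(\R^2\times\T)$, problem \eqref{nls} has a unique global solution $u\in X^1_c(\R)$, and \eqref{scat} holds for some $v^{\pm\infty}\in H^1(\R^2\times\T)$.
\end{theorem}

The proof in \cite{Zhao} follows the Kenig--Merle scheme \cite{KM}. It requires Strichartz estimates obtained by the circle method, multilinear estimates in atomic spaces, stability theory, linear and nonlinear profile decompositions, and a rigidity argument for a minimal counterexample. The local theory was later simplified by Cheng, Zhao and Zheng \cite{CZZ} using decoupling. Our proof needs none of these tools. Its one deep input is the Euclidean theorem of \cite{CKSTT,RV}, which \cite{Zhao} also takes as given.

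\medskip
\noindent\textbf{The argument.} We work with a single solution. Let $\Lambda(t)$ be the highest frequency at which $u(t)$ is not small in the scale-invariant $L^\infty$ sense. H\"older's inequality and the Strichartz estimate on $\R^m$ show that $u$ scatters if $\int\Lambda(t)^2dt<\infty$. By the Morawetz estimate, it is then enough to show that $\Lambda$ is bounded.

The main point is that \emph{the energy alone controls each dyadic piece of $F(u)$ in $L^1$, with the scale-invariant power of the frequency}. The dispersive estimate can thus be applied to the whole past of the solution without any bound on its Strichartz norms. The result is that $u$ has no incoming waves at high frequency. If $\Lambda$ were unbounded, rescaling at times when it sets a record would give, in the limit, a nonzero Euclidean solution that scatters backward to zero. This contradicts conservation of energy.

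\medskip
\noindent\textbf{Relation to earlier work.} The closest precedent for the limiting argument is Kwak's work on $\T^d$ \cite{Kwak}. He replaces stability theory by weak limits of rescaled periodic extensions and studies their behavior as $t\to-\infty$, within a concentration-compactness argument. We borrow this way of taking limits. The mixed-norm Strichartz estimate and our form of the interaction Morawetz estimate \cite{CKSTT0} come from Tzvetkov and Visciglia \cite{TV1,TV2}. Luo \cite{Luo} used the former at critical regularity for small data.

Lemma \ref{ext} is a nonlinear counterpart of the extinction lemma of \cite{IP1,IP2}. Estimating the distant past in Duhamel's formula by dispersion is a familiar device; see Tao \cite{Tao}, the reduced Duhamel formula for minimal solutions \cite{KV}, and its recent use by Su and Zhao \cite{SZ}. The function $\Lambda$ is modeled on the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS} and on the frequency scale in \cite{KV}. Rescaling at record times is standard in parabolic problems. What we add is Lemma \ref{ext} for an arbitrary solution, and the observation that it makes induction on energy unnecessary.

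\medskip
\noindent\emph{Remark.} The induction in \cite{Zhao} also bounds the scattering norm in terms of mass and energy alone. That bound is not part of Theorems \ref{cubic} and \ref{quintic}, and we do not reprove it.

\medskip
\noindent\textbf{Organization.} Section 2 fixes notation. Sections 3 and 4 contain the Strichartz estimate and the local theory. Section 5 proves the Morawetz estimate and the extinction lemma. Section 6 bounds $\Lambda$, and Section 7 concludes. The two problems are treated together except in the last step of Lemma \ref{ext}.

\section{Notation and preliminaries}

Put $\M=\R^m\times\T$ and $d=m+1$. We write $z=(x,y)$ and $\|\cdot\|_s=\|\cdot\|_{L^s(\M)}$, and we identify functions on $\M$ with functions on $\R^d$ that are periodic in $y$. The following exponents are fixed throughout:
\[
\begin{array}{l|cccccc}
 & p & r & q & \sigma & a & b\\ \hline
\R^3\times\T & 3 & 4 & 8/3 & 1 & 5/8 & 1/8\\
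\R^2\times\T & 5 & 6 & 3 & 1/2 & 1/3 & 1/3
\end{array}
\]
Here $r=p+1$ is the Sobolev exponent, so that $H^1(\M)\subset L^r(\M)$. With $q'$ the conjugate of $q$,
\begin{equation}\label{exp}
\begin{gathered}
\sigma=\frac{d-2}2=\frac dr=\frac2{p-1},\qquad \frac2q+\frac mr=\frac m2,\qquad
a=\frac1{2r}+\frac\sigma2,\qquad b=\frac12-\frac m{2r},\\
(p-1)a=\frac2{q'},\qquad (p-1)\frac{a}{a+b}=q-1.
\end{gathered}
\end{equation}

Fix an even $\varphi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. For $N=1,2,4,\dots$ let $P_{\le N}$ have symbol $\varphi(|\zeta|/N)$, where $\zeta$ is dual to $z$. Set $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. The kernels are periodizations of rescaled Schwartz functions, so Young's inequality gives
\begin{equation}\label{bern}
\|P_Nf\|_{L^{s_2}_xL^{t_2}_y}\lesssim N^{m(\frac1{s_1}-\frac1{s_2})+\frac1{t_1}-\frac1{t_2}}\|f\|_{L^{s_1}_xL^{t_1}_y}
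\qquad(s_1\le s_2,\ t_1\le t_2).
\end{equation}
When $N\geq2$, we may replace $f$ by $N^{-1}\nabla f$ on the right. By Cauchy--Schwarz in frequency,
\begin{equation}\label{bern2}
N^{-\sigma}\|P_Nf\|_\infty\lesssim\|P_Nf\|_{H^1}.
\end{equation}

\medskip
\noindent\textbf{Function spaces.} We use the norms
\[
\|f\|_W=\|f\|_{L^r_xL^2_y}+\|\nabla f\|_{L^r_xL^2_y},\qquad
\|f\|_B=\|f\|_{L^{2r}_xL^\infty_y},\qquad
\|u\|_{Z(I)}=\|u\|_{L^q(I;W)}+\|u\|_{L^{(p-1)q'}(I;B)}.
\]
A \emph{solution} on an interval $I$ is a function $u\in C(I;H^1)\cap L^q_{\rm loc}(I;W)$ that satisfies Duhamel's formula for \eqref{nls}.

The space $X^1_c$ of \cite{HTT,HP,Zhao} appears only in the last paragraph of the proof. For a Hilbert space $H$, let $U^s(H)$ be the atomic space whose atoms are the step functions $\sum_j1_{[t_j,t_{j+1})}\phi_j$ with $\sum_j\|\phi_j\|_H^s=1$. Let $V^s(H)$ be the space of right-continuous functions of bounded $s$-variation that vanish at $-\infty$. By \cite[Section 2]{HHK},
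\begin{equation}\label{UV}
U^s(H)\hookrightarrow V^s(H)\hookrightarrow U^{\tilde s}(H)\qquad(1\le s<\tilde s<\infty).
\end{equation}
For $k\in\Z^d$, let $\Pi_k$ be the Fourier projection to $k+[-\frac12,\frac12)^d$. A function $u\in C(\R;H^1)$ belongs to $X^1_c(\R)$ if $e^{-it\Delta}u(t)$ has a limit $\phi$ in $H^1$ as $t\to-\infty$ and
\begin{equation}\label{X}
\sum_{k\in\Z^d}\langle k\rangle^2\|\Pi_kg\|_{U^2(L^2)}^2<\infty,\qquad g(t):=e^{-it\Delta}u(t)-\phi.
\end{equation}

\section{Global Strichartz estimate}

\begin{lemma}\label{interp}
Let $f\in H^1\cap W$ and $K\ge0$, and suppose that $\|P_Nf\|_\infty\le\beta N^\sigma$ for all $N>K$. Then
\begin{equation}\label{int1}
\|f\|_B^{p-1}\lesssim K^{2/q'}\|f\|_{H^1}^{p-1}+\big(\beta\|f\|_{H^1}\big)^{(p-q)/2}\|f\|_W^{q-1}.
\end{equation}
In particular, every $f\in H^1\cap W$ satisfies
\begin{equation}\label{int2}
\|f\|_B^{p-1}\lesssim\|f\|_{H^1}^{p-q}\|f\|_W^{q-1}.
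\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality, \eqref{bern} and the Sobolev embedding give
\[
\|P_Nf\|_B\le\|P_Nf\|_{L^r_xL^\infty_y}^{1/2}\|P_Nf\|_\infty^{1/2}
\lesssim N^a\big(\|f\|_{H^1}\,N^{-\sigma}\|P_Nf\|_\infty\big)^{1/2}.
\]
By \eqref{bern2}, the frequencies $N\le K$ therefore contribute $O(K^a\|f\|_{H^1})$ to $\|f\|_B$. From \eqref{bern} we also have $\|P_Nf\|_B\lesssim N^{-b}\|f\|_W$. With $A=(\beta\|f\|_{H^1})^{1/2}$, the frequencies $N>K$ contribute at most a constant times
\[
\sum_N\min\big(N^aA,\ N^{-b}\|f\|_W\big)\lesssim A^{\frac b{a+b}}\|f\|_W^{\frac a{a+b}}.
\]
Raising to the power $p-1$ and using \eqref{exp} gives \eqref{int1}. For \eqref{int2}, take $K=0$ and $\beta=C\|f\|_{H^1}$.
\end{proof}

\begin{theorem}[Strichartz estimate]\label{str}
If $t_0\in I$ and $u(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$, then
\[
\|u\|_{L^\infty(I;H^1)}+\|u\|_{Z(I)}\lesssim\|f\|_{H^1}+\|G\|_{L^1(I;H^1)},
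\]
with a constant independent of $I$.
\end{theorem}

\begin{proof}
By Minkowski's inequality we may assume $G=0$, and we may take $t_0=0$. Write $f=\sum_nf_n(x)e^{iny}$. The pair $(q,r)$ is admissible on $\R^m$ and $q>2$. Plancherel in $y$, Minkowski's inequality and the Strichartz estimate on $\R^m$ \cite{KT} give
\[
\|e^{it\Delta}f\|_{L^q_tL^r_xL^2_y}\lesssim\Big(\sum_n\|e^{it\Delta_x}f_n\|_{L^q_tL^r_x}^2\Big)^{1/2}\lesssim\|f\|_2.
\]
Applying this to $\nabla f$ as well bounds the $L^q_tW$ norm. The other part of the $Z$ norm is then bounded by \eqref{int2}, since $(q-1)q'=q$.
\end{proof}

\section{Local theory and the controlling norm}

Since $\frac1r+\frac{p-1}{2r}=\frac12$, the product rule and H\"older's inequality give
\begin{equation}\label{prod}
\|f_1\cdots f_p\|_{H^1}\lesssim\sum_{j=1}^p\|f_j\|_W\prod_{i\ne j}\|f_i\|_B.
\end{equation}
As $F(u)$ is a monomial of degree $p$ in $u$ and $\bar u$, H\"older's inequality in time yields
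\begin{equation}\label{nl}
\|F(u)-F(v)\|_{L^1(I;H^1)}\lesssim\big(\|u\|_{Z(I)}+\|v\|_{Z(I)}\big)^{p-1}\|u-v\|_{Z(I)}.
\end{equation}

\begin{theorem}[Local well-posedness]\label{lwp}
Every $u_0\in H^1$ gives rise to a unique maximal solution $u$ on an interval $[0,T^*)$. It conserves the mass $\|u\|_2^2$ and the energy $E(u)=\frac12\|\nabla u\|_2^2+\frac1r\|u\|_r^r$.
\end{theorem}

\begin{proof}
By Theorem \ref{str} and \eqref{nl}, the Duhamel map is a contraction on a small ball of $Z(I)$ when $\|e^{it\Delta}u_0\|_{Z(I)}$ is small. This is the case for short $I$. The fixed point lies in $C(I;H^1)$ because $F(u)\in L^1(I;H^1)$. By \eqref{int2}, any solution has small $Z$ norm on short intervals, so \eqref{nl} also gives uniqueness.

The mass is conserved because $\partial_tu\in C_tH^{-1}$ may be paired with $u$. For the energy, put $u_N=P_{\le N}u$ and let $J$ be compact. Then $u_N\to u$ in $C(J;H^1)\cap L^q(J;W)$, and hence in $Z(J)$. By \eqref{nl},
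\begin{equation}\label{reg}
(i\partial_t+\Delta)u_N=F(u_N)+e_N,\qquad e_N:=P_{\le N}F(u)-F(u_N)\to0\ \text{ in }L^1(J;H^1).
\end{equation}
Since $\partial_tu_N$ is bounded in $L^\infty(J;H^{-1})$, the derivative $\frac d{dt}E(u_N)=-\re\langle e_N,\partial_tu_N\rangle$ tends to $0$ in $L^1(J)$.
\end{proof}

From now on $u$ is this solution, and implicit constants may depend on $\|u_0\|_{H^1}$. Thus $\|u(t)\|_{H^1}\lesssim1$ on $[0,T^*)$. For a constant $\eta>0$, to be fixed in the next theorem, define
\[
\Lambda(t)=\max\{N:\ \|P_Nu(t)\|_\infty>\eta N^\sigma\},
\]
with $\Lambda(t)=0$ if there is no such $N$. The function $\Lambda$ is lower semicontinuous. It is bounded on compact subintervals of $[0,T^*)$, by \eqref{bern2} and because $\|P_Nf\|_{H^1}\to0$ uniformly on compact subsets of $H^1$.

\begin{theorem}[Controlling norm]\label{control}
If $\eta$ is small enough in terms of $\|u_0\|_{H^1}$, then for every interval $I\subset[0,T^*)$,
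\[
\int_I\big(\|u(t)\|_W^q+\|F(u(t))\|_{H^1}\big)\,dt\lesssim1+\int_I\Lambda(t)^2\,dt.
\]
\end{theorem}

\begin{proof}
By \eqref{prod} and \eqref{int1}, with $K=\Lambda(t)$ and $\beta=\eta$,
\[
\|F(u(t))\|_{H^1}\lesssim\Lambda(t)^{2/q'}\|u(t)\|_W+\eta^{(p-q)/2}\|u(t)\|_W^q.
\]
Let $J\subset I$ be a compact interval and $S=\|u\|_{L^q(J;W)}$. Theorem \ref{str} and H\"older's inequality give
\[
S+\|F(u)\|_{L^1(J;H^1)}\le C_0\Big(1+\Big(\int_J\Lambda^2\Big)^{1/q'}S+\eta^{(p-q)/2}S^q\Big),
\]
where $C_0$ does not depend on $J$ or $\eta$. Fix $\eta$ so that $\eta^{(p-q)/2}(4C_0)^q\le\frac12$. If $\int_J\Lambda^2\le(2C_0)^{-q'}$, this inequality excludes the value $S=4C_0$. By continuity in the right endpoint of $J$ we get $S<4C_0$, and then $\|F(u)\|_{L^1(J;H^1)}\le4C_0$. Any compact subinterval of $I$ splits into $O(1+\int_I\Lambda^2)$ such intervals $J$.
\end{proof}

\section{Morawetz estimate and extinction}

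The first lemma follows from the interaction Morawetz argument of \cite{TV2}. We include the proof because that paper assumes a subcritical power.

\begin{lemma}[Morawetz estimate]\label{mor}
$\displaystyle\int_0^{T^*}\|F(u(t))\|_1^7\,dt\lesssim1$.
\end{lemma}

\begin{proof}
The indices $k,l$ run over the $x$ variables and are summed when repeated. Let $\rho$, $j_k$, $T_{kl}$, $V$ be the integrals over $y\in\T$ of $|u|^2$, $\im(\bar u\partial_ku)$, $\re(\partial_k\bar u\,\partial_lu)$, $|u|^r$, respectively. They belong to $C_tL^1_x$, and in the sense of distributions
\[
\partial_t\rho=-2\partial_kj_k,\qquad
\partial_tj_k=-2\partial_lT_{kl}+\tfrac12\partial_k\Delta_x\rho-\tfrac{p-1}{p+1}\partial_kV.
\]
To justify these identities, compute them for $u_N$ and let $N\to\infty$ using \eqref{reg}.

Let $w(x)=\langle x\rangle$. This function is convex, and its derivatives $w_k,w_{kl},\dots$ of positive order are bounded. A tilde will denote evaluation at a second point $\tilde z=(\tilde x,\tilde y)$, and $w$ is evaluated at $x-\tilde x$. The quantity $\mathcal A(t)=\iint w_k\,j_k\,\tilde\rho\,dx\,d\tilde x$ satisfies $|\mathcal A(t)|\lesssim1$. Integration by parts gives
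\[
\frac{d\mathcal A}{dt}=\iint w_{kl}\big(2T_{kl}\tilde\rho-2j_k\tilde\jmath_l+\tfrac12\partial_k\rho\,\widetilde{\partial_l\rho}\big)\,dx\,d\tilde x
+\frac{p-1}{p+1}\iint(\Delta w)V\tilde\rho\,dx\,d\tilde x.
\]
Since $w_{kl}$ is even, we may replace $2T_{kl}\tilde\rho$ by $T_{kl}\tilde\rho+\rho\tilde T_{kl}$. The first integral then equals
\[
\iint_{\M\times\M}w_{kl}\re(G_k\overline{G_l})\,dz\,d\tilde z\ge0,\qquad
G_k=\overline{u(\tilde z)}\,\partial_ku(z)+u(z)\,\overline{\partial_ku(\tilde z)}.
\]
Let $Q$ range over the sets $(n+[0,1)^m)\times\T$ with $n\in\Z^m$. We have $\Delta w>0$ everywhere, and $\Delta w\gtrsim1$ when $z$ and $\tilde z$ lie in the same $Q$. Integrating in time gives
\[
\int_0^{T^*}\sum_Q\|u\|_{L^2(Q)}^2\|u\|_{L^r(Q)}^r\,dt\lesssim1.
\]
By H\"older's inequality and $\|u\|_r\lesssim1$,
\[
\|u\|_{L^p(Q)}^{p(p-1)}\le\|u\|_{L^2(Q)}^2\|u\|_{L^r(Q)}^{r(p-2)}\lesssim\|u\|_{L^2(Q)}^2\|u\|_{L^r(Q)}^r.
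\]
Hence $\mu(t):=\sup_Q\|u(t)\|_{L^p(Q)}$ is bounded in $L^{p(p-1)}_t\cap L^\infty_t$. The Sobolev embedding on each $Q$ gives
\[
\|F(u)\|_1=\sum_Q\|u\|_{L^p(Q)}^p\lesssim\mu^{p-2}\sum_Q\|u\|_{H^1(Q)}^2\lesssim\mu^{p-2}.
\]
Since $7(p-2)\ge p(p-1)$ for $p=3$ and $p=5$, the lemma follows.
\end{proof}

Next we record the dispersive estimate. Put
\[
k_N(\tau)=\sup_y\Big|\sum_{n\in\Z}\varphi\Big(\frac n{2N}\Big)e^{i(ny-n^2\tau)}\Big|\lesssim N.
\]
The factor $\varphi(n/2N)$ equals $1$ on the Fourier support of $P_N$, and the kernel of $e^{i\tau\Delta_x}$ is $O(\tau^{-m/2})$. Therefore
\begin{equation}\label{disp}
\|e^{i\tau\Delta}P_Ng\|_\infty\lesssim\tau^{-m/2}k_N(\tau)\|P_Ng\|_1\qquad(\tau>0).
\end{equation}
For $m=3$ the trivial bound on $k_N$ will suffice. For $m=2$ we need a gain on average, which Weyl differencing provides.

\begin{lemma}\label{weyl}
For all $L>0$ we have $\int_0^Lk_N(\tau)^2\,d\tau\lesssim N(L+L^{1/2})$.
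\end{lemma}

\begin{proof}
Write $c_n=\varphi(n/2N)$ and $g(\theta)=N/(1+N^2\sin^2\theta)$. Expanding the square gives
\[
k_N(\tau)^2\le\sum_{|h|\le8N}\Big|\sum_nc_{n+h}c_ne^{-2inh\tau}\Big|\lesssim\sum_{|h|\le8N}g(h\tau).
\]
Indeed, the inner sum is $O(N)$, and two summations by parts show that it is $O(N^{-1}\sin^{-2}(h\tau))$. The term $h=0$ contributes $NL$ to the integral. The function $g$ is $\pi$-periodic, with $g\le N$ and $\int_0^\pi g\lesssim1$. So for $h\ne0$,
\[
\int_0^Lg(h\tau)\,d\tau\lesssim\min\big(NL,\ L+|h|^{-1}\big)\le L+(NL/|h|)^{1/2}.
\]
Summing over $h$ proves the lemma.
\end{proof}

The next lemma is the key step. Its proof uses no Strichartz bound on $u$.

\begin{lemma}[Nonlinear extinction]\label{ext}
For every $T\ge1$,
\[
\limsup_{N\to\infty}\ \sup_{0\le t<T^*}N^{-\sigma}\big\|P_Ne^{iTN^{-2}\Delta}u(t)\big\|_\infty\lesssim T^{-1/4}.
\]
\end{lemma}

\begin{proof}
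We first claim that
\begin{equation}\label{L1}
\|P_NF(u(t))\|_1\lesssim N^{-\sigma}\qquad(N\ge2,\ 0\le t<T^*).
\end{equation}
Let $\delta_hf=f(\cdot+h)-f$. The energy bound gives $\|\delta_hu\|_2\lesssim|h|$ and $\|\delta_hu\|_r\lesssim1$. Hence $\|\delta_hu\|_{r/2}\lesssim|h|^\sigma$; this is the first bound when $r=4$, and the geometric mean of the two when $r=6$. By H\"older's inequality,
\[
\|\delta_hF(u)\|_1\lesssim\|u\|_r^{p-1}\|\delta_hu\|_{r/2}\lesssim|h|^\sigma.
\]
This proves \eqref{L1}, because $P_Ng=\int_{\R^d}N^d\psi(Nh)\,\delta_hg\,dh$ for a Schwartz function $\psi$ of mean zero.

Now put $\tau_0=TN^{-2}$. Duhamel's formula reads
\[
e^{i\tau_0\Delta}u(t)=e^{i(t+\tau_0)\Delta}u_0-i\int_{\tau_0}^{t+\tau_0}e^{i\tau\Delta}F(u(t+\tau_0-\tau))\,d\tau.
\]
By \eqref{bern2}, the first term contributes $O(\|P_Nu_0\|_{H^1})$, which tends to zero and does not depend on $t$. By \eqref{disp}, the second contributes at most a constant times
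\[
D:=N^{-\sigma}\int_{\tau_0}^{t+\tau_0}\tau^{-m/2}k_N(\tau)\,\|P_NF(u(t+\tau_0-\tau))\|_1\,d\tau.
\]

\noindent\textbf{The cubic problem on $\R^3\times\T$.} By \eqref{L1} and $k_N\lesssim N$,
\[
D\lesssim N^{-1}\int_{\tau_0}^\infty\tau^{-3/2}\,d\tau=2T^{-1/2}.
\]

\noindent\textbf{The quintic problem on $\R^2\times\T$.} By \eqref{L1}, Cauchy--Schwarz and Lemma \ref{weyl}, the range $L\le\tau\le2L$ contributes to $D$ at most a constant times
\[
\frac1{NL}\int_L^{2L}k_N(\tau)\,d\tau\lesssim N^{-1/2}(1+L^{-1/4}).
\]
Summing over $L=2^j\tau_0\le N^7$ with $j\ge0$ gives $O(N^{-1/2}\log N+T^{-1/4})$. For $\tau\ge N^7$ we use $k_N\lesssim N$, H\"older's inequality and Lemma \ref{mor}. This range contributes at most a constant times
\[
N^{1/2}\,\|\tau^{-1}\|_{L^{7/6}(N^7,\infty)}\,\|F(u)\|_{L^7([0,T^*);L^1)}\lesssim N^{-1/2}.
\]
All these bounds are uniform in $t$, so the lemma follows.
\end{proof}

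\section{Nonlinear analysis of the Euclidean profile}

We write $\dot H^1(\R^d)=\{f\in L^r(\R^d):\nabla f\in L^2(\R^d)\}$ and note that $2p=2(d+2)/(d-2)$. We use the Euclidean theory in the following form.

\begin{theorem}[\cite{CKSTT} for $d=3$, \cite{RV} for $d=4$]\label{euc}
For every $v_0\in\dot H^1(\R^d)$, the equation $(i\partial_t+\Delta)v=F(v)$ has a Duhamel solution $v\in C(\R;\dot H^1)\cap L^{2p}(\R\times\R^d)$ with $v(0)=v_0$. On any interval $J\ni0$, it is the only such solution in $C(J;\dot H^1)\cap L^{2p}(J\times\R^d)$. It conserves energy, and $e^{-it\Delta}v(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}\label{bdd}
The function $\Lambda$ is bounded on $[0,T^*)$.
\end{theorem}

\begin{proof}
Suppose that it is not.

\smallskip
\noindent\emph{Step 1: rescaling at record times.} Take $T_n\uparrow T^*$. On $[0,T_n]$ the function $\Lambda$ has finitely many values, so it attains its maximum $N_n$ at some time $t_n$. Then $N_n\to\infty$. Since $\Lambda$ is bounded near $0$, also $N_n^2t_n\to\infty$. For large $n$, choose $z_n$ with $|P_{N_n}u(t_n,z_n)|>\eta N_n^\sigma$, and set
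\[
v_n(t,z)=N_n^{-\sigma}u\big(t_n+N_n^{-2}t,\ z_n+N_n^{-1}z\big),\qquad -N_n^2t_n\le t\le0,\quad z\in\R^d.
\]
This function is $2\pi N_n$-periodic in $y$. It satisfies Duhamel's formula for $(i\partial_t+\Delta)v_n=F(v_n)$ in $\mathcal S'(\R^d)$.

Let $\Omega_n=\R^m\times(-\pi N_n,\pi N_n)$ and $\|f\|_{(n)}=\|f\|_{L^r(\Omega_n)}+\|\nabla f\|_{L^2(\Omega_n)}$. Because $\Lambda\le N_n$ on $[0,t_n]$, the integral of $\Lambda^2$ over $[t_n-TN_n^{-2},t_n]$ is at most $T$. The energy bound and Theorem \ref{control} therefore rescale to
\begin{equation}\label{vn}
\sup_t\|v_n(t)\|_{(n)}\lesssim1,\qquad\int_{-T}^0\|F(v_n(t))\|_{(n)}\,dt\lesssim1+T\qquad(0<T\le N_n^2t_n).
\end{equation}

\smallskip
\noindent\emph{Step 2: the limit is a Euclidean solution.} On each fixed ball, $v_n$ is bounded in $L^\infty_tH^1$, and by the equation $\partial_tv_n$ is bounded in $L^\infty_tH^{-1}$. Since $2<p<r$, the Rellich and Arzel\`a--Ascoli theorems give a subsequence that converges in $C([-T,0];L^p_{\rm loc}(\R^d))$, for every $T$, to a function $v$.

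By \eqref{vn} and periodicity, the $L^r$ norms of $v_n(t)$ on unit balls are bounded uniformly in $n$, $t$ and the center. Hence
\begin{equation}\label{conv}
v_n\to v\quad\text{and}\quad F(v_n)\to F(v)\quad\text{in }C\big([-T,0];L^1(\langle z\rangle^{-d-1}dz)\big).
\end{equation}
Testing against Schwartz functions shows that $v$ satisfies Duhamel's formula on $(-\infty,0]$.

Weak lower semicontinuity and Fatou's lemma, applied to \eqref{vn}, give $v\in L^\infty_t\dot H^1$ and $F(v)\in L^1([-T,0];\dot H^1)$. Duhamel's formula then shows that $v\in C((-\infty,0];\dot H^1)$. Moreover,
\[
\|v\|_{L^{2p}(\R^d)}^{2p}\le\|F(v)\|_{L^r(\R^d)}\|v\|_{L^r(\R^d)}^p\lesssim\|F(v)\|_{\dot H^1},
\]
so $v\in L^{2p}([-T,0]\times\R^d)$ for every $T$. Thus $v$ is the solution given by Theorem \ref{euc}. In particular, the limit
\[
v_-=\lim_{T\to\infty}e^{iT\Delta}v(-T)
\]
exists in $\dot H^1(\R^d)$.

\smallskip
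\noindent\emph{Step 3: the scattering data vanish.} For $\lambda\in2^\Z$, let $\dot P_\lambda$ be the multiplier on $\R^d$ with symbol $\varphi(|\zeta|/\lambda)-\varphi(2|\zeta|/\lambda)$. Fix $\lambda$ and $T\ge\lambda^{-2}$, and put $N=\lambda N_n$. For large $n$,
\[
\big[\dot P_\lambda e^{iT\Delta}v_n(-T)\big](z)
=\lambda^\sigma N^{-\sigma}\big[P_Ne^{i(\lambda^2T)N^{-2}\Delta}u(t_n-TN_n^{-2})\big](z_n+N_n^{-1}z).
\]
The left side is the pairing of $v_n(-T)$ with a fixed Schwartz function, so it converges by \eqref{conv}. Lemma \ref{ext} gives
\[
\|\dot P_\lambda e^{iT\Delta}v(-T)\|_{L^\infty(\R^d)}\lesssim\lambda^\sigma(\lambda^2T)^{-1/4}.
\]
Letting $T\to\infty$, we find $\dot P_\lambda v_-=0$ for every $\lambda$, and so $v_-=0$.

It follows that $\|v(-T)\|_{\dot H^1}\to0$ as $T\to\infty$. The conserved energy of $v$ is therefore zero, and $v\equiv0$. But the choice of $z_n$ and \eqref{conv} give
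\[
|\dot P_1v(0,0)|=\lim_{n\to\infty}N_n^{-\sigma}|P_{N_n}u(t_n,z_n)|\ge\eta,
\]
a contradiction.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{cubic} and \ref{quintic}]
By Theorem \ref{bdd}, $\Lambda\le K$ for some $K$. At any time when $\Lambda(t)\ne0$, inequality \eqref{bern} gives
\[
\eta<\|P_{\Lambda(t)}u(t)\|_\infty\lesssim K^{d/p}\|u(t)\|_p=K^{d/p}\|F(u(t))\|_1^{1/p}.
\]
By Lemma \ref{mor} and Chebyshev's inequality, these times form a set of finite measure. Hence $\int_0^{T^*}\Lambda^2\,dt<\infty$, and Theorem \ref{control} gives
\[
u\in L^q([0,T^*);W),\qquad F(u)\in L^1([0,T^*);H^1).
\]
By Duhamel's formula, $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\uparrow T^*$. If $T^*$ were finite, Theorem \ref{lwp} applied at time $T^*$ would extend the solution. So $T^*=\infty$, and $u$ scatters forward in time. The same argument applies to $\bar u(-t)$. We obtain a global solution that satisfies \eqref{scat} and has $F(u)\in L^1(\R;H^1)$.

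It remains to identify the solution class. The function $g$ in \eqref{X} is $g(t)=-i\int_{-\infty}^te^{-is\Delta}F(u(s))\,ds$. The embedding $V^1\hookrightarrow U^2$ from \eqref{UV} and Minkowski's inequality give
\[
\sum_k\langle k\rangle^2\|\Pi_kg\|_{U^2(L^2)}^2\lesssim\sum_k\langle k\rangle^2\|\Pi_kF(u)\|_{L^1_tL^2}^2\lesssim\|F(u)\|_{L^1_tH^1}^2,
\]
so $u\in X^1_c(\R)$. Conversely, for any element of $X^1_c(\R)$, \eqref{X} and \eqref{UV} imply $g\in V^2(H^1)\subset U^q(H^1)$, since $q>2$. Theorem \ref{str}, applied to each step of an atom, then shows that this element lies in $L^q(\R;W)$. Uniqueness in $X^1_c(\R)$ therefore follows from Theorem \ref{lwp}.
\end{proof}

\end{document}
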